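\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NN}{\mathrm N}
\newcommand{\dr}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Distance to normal elements: a short proof]{A short proof of the Kachkovskiy--Safarov estimate for the distance to normal elements}
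\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kachkovskiy and Safarov bounded the distance from an element $A$ of a $C^*$-algebra of real rank zero to the normal elements with finite spectra by a universal multiple of $\|[A,A^*]\|^{1/2}+d_1(A)$, where $d_1(A)$ measures the index obstruction. We give a short, self-contained proof of their theorem, based on the polar decomposition and the spectral theorem. Lin's theorem on almost commuting matrices is not used, and follows with the optimal exponent.
\end{abstract}

\maketitle

\section*{Introduction}

Halmos \cite{Hal} included the following question in his list of open problems of operator theory.
\begin{enumerate}
\item[{\bf(Q)}]
If two Hermitian matrices $X,Y$ of norm at most one have a small commutator, must they be close to two commuting Hermitian matrices, uniformly in the dimension?
\end{enumerate}
In terms of $A=X+iY$, the question is whether a small self-commutator $[A,A^*]=-2i[X,Y]$ forces $A$ to be close to a normal matrix.

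Lin \cite{L2} proved that it does. Friis and R{\o}rdam \cite{FR,FR2} shortened the proof and carried the method over to more general $C^*$-algebras; see also Filonov and Safarov \cite{FS}. These arguments pass to a quotient of an infinite product of algebras and give no rate. Davidson \cite{D} had earlier reduced {\bf(Q)} to the construction of certain almost invariant projections. Following that route, with Lin's theorem as an input, Hastings \cite{Has} obtained a power bound. Herrera's detailed account \cite{He1} of this approach gives every exponent below $1/6$.

By homogeneity, the best possible exponent is $1/2$. It was attained by Kachkovskiy and Safarov \cite{KS}, whose result (Theorem \ref{t:main} below) covers all unital $C^*$-algebras $\A$ of real rank zero. We know of no other proof of it, even for matrices; recent work such as \cite{He3} uses the estimate as a black box. The argument in \cite{KS} begins by extending $A$, up to a small error, to a normal element of $\mathrm M_2(\A)$. The spectrum of that element is then punctured, retracted onto a grid and punctured again. Each deformation has to preserve a commutator estimate and the homotopy classes of the diagonal blocks, so that one can return to $\A$ at the end.

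This paper proves the same theorem without a normal extension, surgery on spectra, or quotient algebras. The main observation is the following. Truncate $X$ and $Y$ to operators $F$ and $G$ of norm at most one, and let $U$ be a unitary polar factor of $F+iG$. Then $\re U$ approximately records the sign of $X$, and $\im U$ that of $Y$, while $\re U$ and $\im U$ commute exactly. This small amount of exact commutativity is enough. Two applications of a one-dimensional partition argument, first to $Y$ and then to $X$, turn it into the sharp estimate.

The new steps are Theorems \ref{t:polar} and \ref{t:line}. The other ingredients are known in some form, and we prove them too. The use of the polar factor of a nearby invertible element comes from \cite{FR,FR2}. The partition argument is a version of Davidson's reduction \cite{D}, as developed in \cite{Has,He2}. From \cite{KS} we take the idea of rescaling so that an error of order one suffices while $\|A\|$ is unrestricted, as well as the easy proof of the lower bound.

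\section{Notation and results}\label{s:main}

\subsection{Main theorem}
A unital $C^*$-algebra $\A$ has \emph{real rank zero} if the self-adjoint elements with finite spectra are dense among all its self-adjoint elements. Following \cite{KS}, we write
\begin{itemize}
\item $\GL_0(\A)$ for the identity component of the group of invertible elements;
\item $\NN_f(\A)$ for the set of normal elements of $\A$ whose spectra are finite;
\item $d_1(A):=\sup_{\lambda\in\C}\dist(A-\lambda I,\GL_0(\A))$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{t:main}
There is a universal constant $C$ such that every nonzero element $A$ of a unital $C^*$-algebra $\A$ of real rank zero satisfies
\begin{align}
\label{upper}
\dist(A,\NN_f(\A))&\le C\left(\|[A,A^*]\|^{1/2}+d_1(A)\right),\\
\label{lower}
\dist(A,\NN_f(\A))&\ge\max\left\{(5\|A\|)^{-1}\|[A,A^*]\|,\ d_1(A)\right\}.
\end{align}
\end{theorem}

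\begin{remark}
The invertible matrices form a dense connected set, so $d_1$ vanishes on matrix algebras. Thus any two Hermitian matrices $X,Y$ lie within $C\|[X,Y]\|^{1/2}$ of a commuting Hermitian pair. Lemmas \ref{l:rr0} and \ref{l:trunc} are trivial for matrices, and a reader interested only in {\bf(Q)} can skip their proofs.
\end{remark}

\subsection{Notation}
From now on $\A$ has real rank zero and is realized as a unital $C^*$-subalgebra of $\B(H)$, where $H$ is a Hilbert space.
\begin{itemize}
\item Projections are self-adjoint. For a self-adjoint $X$, we denote by $X_\pm=\frac12(|X|\pm X)$ its positive and negative parts, and by $E_X(\Delta)\in\B(H)$ its spectral projection for an interval $\Delta$.
\item $\ph\colon\R\to[0,1]$ is a fixed smooth function with $\ph(x)=0$ for $x\le1$ and $\ph(x)=1$ for $x\ge2$.
\item $C$ stands for positive universal constants, which may change from line to line.
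\item $\delta\in(0,1]$ is a parameter. The relation $S\approx T$ means that $\|S-T\|\le\omega(\delta)$, where $\omega$ is a universal bounded function with $\omega(\delta)\to0$ as $\delta\to0$. In particular, $\omega$ does not depend on $\A$, on $\|A\|$, or on any index carried by $S$ and $T$.
\end{itemize}

\begin{defi}
A projection $P\in\A$ is an \emph{$\eps$-cut} of a self-adjoint operator $X\in\A$ if
$$
\|P\ph(X)\|\le\eps\quad\text{and}\quad\|(I-P)\ph(-X)\|\le\eps .
$$
\end{defi}

Thus a cut is close to $I$ where $X\le-2$ and close to $0$ where $X\ge2$.

\subsection{Plan of proof}
Let $A=X+iY$ with self-adjoint $X,Y$. After rescaling, $\|[X,Y]\|$ and $d_1(A)$ are smaller than a fixed $\delta$, and we need an element of $\NN_f(\A)$ at a bounded distance from $A$.

Section \ref{s:lemmas} collects standard tools. In Section \ref{s:partition} we show that cuts of the operators $X-5nI$, $n\in\Z$, give a partition of the identity which diagonalizes $X$ up to a bounded error. If the commutators of these cuts with $Y$ are bounded, then $Y$ is block diagonal up to a bounded error, and \eqref{upper} follows (Section \ref{s:proof}). So the task is to find a cut $P$ of $X$ with $\|[P,Y]\|\le C$.

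We begin by cutting in the other direction and asking for less. In Section \ref{s:polar} the polar decomposition provides a cut $Q$ of $Y$ with $\ph(X)Q\ph(-X)\approx0$. In Section \ref{s:line} we use such cuts to split $H$ into blocks on which $Y$ is scalar up to a bounded error. The compressions of $\ph(X)$ and $\ph(-X)$ to each block are almost orthogonal, so a projection inside the block separates them. The sum of these projections is the required $P$.

\section{Functional calculus and finite spectra}\label{s:lemmas}

The first lemma consists of two familiar Fourier estimates; compare \cite{Has,He1}.

\begin{lemma}\label{l:fourier}
Let $X,T\in\B(H)$ and $X=X^*$. Then
\begin{enumerate}
\item[\rm(c$_1$)] $\|[\ph(X),T]\|\le C\|[X,T]\|$;
\item[\rm(c$_2$)] there is $T'\in\B(H)$ such that $\|T-T'\|\le C\|[X,T]\|$ and $E_X(\Delta)T'E_X(\Delta')=0$ for all intervals with $\dist(\Delta,\Delta')\ge1$.
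\end{enumerate}
\end{lemma}

\begin{proof}
Differentiation in $t$ gives
\begin{equation}\label{exp}
\|[e^{itX},T]\|=\|e^{itX}Te^{-itX}-T\|\le|t|\,\|[X,T]\|.
\end{equation}
We have $\ph'(x)=\int e^{itx}\gamma(t)\,\dr t$ with a Schwartz function $\gamma$. Hence $\ph(X)=\int(it)^{-1}(e^{itX}-I)\gamma(t)\,\dr t$, and (c$_1$) follows from \eqref{exp}.

Take a Schwartz function $\kappa$ such that $k(s)=\int e^{its}\kappa(t)\,\dr t$ equals $1$ at $s=0$ and vanishes for $|s|\ge\frac12$. Put $T'=\int e^{itX}Te^{-itX}\kappa(t)\,\dr t$. The norm estimate in (c$_2$) follows from \eqref{exp}. If $X$ is replaced in this integral by $j^{-1}\lfloor jX\rfloor$, where $j\ge2$, the integral becomes
$$
T'_j=\sum_{\lambda,\mu\in j^{-1}\Z}k(\lambda-\mu)\,E_X\bigl([\lambda,\lambda+j^{-1})\bigr)\,T\,E_X\bigl([\mu,\mu+j^{-1})\bigr).
$$
Thus $E_X(\Delta)T'_jE_X(\Delta')=0$. Since $T'_j\to T'$ as $j\to\infty$, we obtain (c$_2$).
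\end{proof}

For operators whose norms are bounded by a universal constant, the relation $\approx$ respects sums, products and adjoints. If, in addition, $S$ and $T$ are self-adjoint and $g$ is a fixed continuous function, then
\begin{equation}\label{rules}
S\approx T\ \Longrightarrow\ g(S)\approx g(T),
\qquad
[S,Z]\approx0\ \Longrightarrow\ [g(S),Z]\approx0 .
\end{equation}
Indeed, this is clear for polynomials and extends to $g$ by the Weierstrass theorem. We use \eqref{rules} only for square roots and for positive and negative parts. It is never applied to $X$ or $Y$, whose norms may be large.

\begin{lemma}\label{l:parts}
Let $S_1,S_2\ge0$ and $T=T^*$ have norms at most $C$. If $T\approx S_1-S_2$ and $S_1S_2\approx0$, then $T_+\approx S_1$ and $T_-\approx S_2$.
\end{lemma}

\begin{proof}
We have $T^2\approx(S_1+S_2)^2$, so $|T|\approx S_1+S_2$ by \eqref{rules}.
\end{proof}

Real rank zero enters only through the next lemma. Part (r$_1$) is due to Brown and Pedersen \cite{BP}. Part (r$_2$) is due to Lin \cite{L1}, and the proof given here is that of \cite[Lemma 1.8]{FS}.

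\begin{lemma}\label{l:rr0}
The algebra $\A$ has the following properties.
\begin{enumerate}
\item[\rm(r$_1$)] If $\Pi\in\A$ is a projection, then every self-adjoint $T\in\Pi\A\Pi$ is a limit of self-adjoint elements of $\Pi\A\Pi$ with finite spectra.
\item[\rm(r$_2$)] Every unitary $W\in\GL_0(\A)$ is a limit of unitary elements of $\A$ with finite spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
(r$_1$) Choose self-adjoint $Z_j\in\A$ with finite spectra converging to $T+(\|T\|+2)(I-\Pi)$. Their spectral projections $E_j\in\A$ for $(-\infty,\|T\|+1)$ converge to $\Pi$. For large $j$, let $V_j\in\A$ be the unitary polar factor of $\Pi E_j+(I-\Pi)(I-E_j)$. Then $V_j\to I$ and $V_jE_jV_j^*=\Pi$, so the operators $V_jE_jZ_jV_j^*$ are the required approximants.

(r$_2$) Let $\U$ be the set of unitaries in $\A$ whose spectra omit $-1$. These are exactly the Cayley transforms $c(S)=(I+iS)(I-iS)^{-1}$ of self-adjoint $S\in\A$. For self-adjoint $S,T\in\A$ we have
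$$
I+c(S)c(T)=2(I-iS)^{-1}(I-ST)(I-iT)^{-1}.
$$
A finite spectrum can be shifted off zero, so arbitrarily small self-adjoint perturbations, first of $T$ and then of $S$, make $T$ and $T^{-1}-S$ invertible. Then $I-ST=(T^{-1}-S)T$ is invertible, that is, $c(S)c(T)\in\U$. Consequently, the closure $\overline\U$ is closed under multiplication. Taking polar factors along a path from $I$ to $W$ in $\GL_0(\A)$, we see that $W$ is a product of unitaries close to $I$. Hence $W\in\overline\U$. Finally, each $c(S)$ is approximated by operators $c(S')$ in which $S'$ has finite spectrum.
\end{proof}

\section{A partition theorem}\label{s:partition}

The following theorem is the form of Davidson's reduction that we need. Related constructions appear in \cite{D,Has,He2}. In particular, the first step of the proof is a variant of \cite[Lemma 2.2]{D} with smooth cutoffs.

\begin{theorem}\label{t:partition}
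Let $X\in\A$ be self-adjoint and $\eps\le\frac1{12}$. Suppose that $P_n$ is an $\eps$-cut of $X-5nI$ for each $n\in\Z$. Then there are mutually orthogonal projections $\Pi_n\in\A$, only finitely many of them nonzero, such that $\sum_n\Pi_n=I$ and, for all $T\in\B(H)$,
\begin{enumerate}
\item[\rm(p$_1$)] $\|\Pi_n-(P_{n+1}-P_n)\|\le16\eps$;
\item[\rm(p$_2$)] $\|X-\sum_n5n\,\Pi_n\|\le7$;
\item[\rm(p$_3$)] $\|[\Pi_n,T]\|\le C\left(\|[X,T]\|+\sup_k\|[P_k,T]\|\right)$;
\item[\rm(p$_4$)] $\|T-\sum_{|m-n|\le1}\Pi_mT\Pi_n\|\le C\|[X,T]\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first correct the cuts so that they increase with $n$. Fix $n$, put $p=\ph(X-5nI)$, $q=\ph(5nI-X)$ and $h=I-p-q$, and note that $0\le h\le I$. Consider the self-adjoint operator
$$
R_n=hP_nh+hq+q .
$$
The operator $Z=P_nh+q-P_n=(I-P_n)q-P_np$ has norm at most $2\eps$, and $R_n-P_n=hZ+Z^*$. Thus $\|R_n-P_n\|\le4\eps\le\frac13$, and the spectrum of $R_n$ lies within $4\eps$ of $\{0,1\}$. It follows that $P'_n=\ph(3R_n)$ is a projection in $\A$ with $\|P'_n-P_n\|\le8\eps$. Applying (c$_1$) to $P_n'$, and then to $p$ and $q$, we get
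$$
\|[P'_n,T]\|\le C\|[R_n,T]\|\le C\left(\|[X,T]\|+\|[P_n,T]\|\right).
$$

Write $E(t)=E_X((-\infty,t))$. The operator $R_n$ acts as the identity on the range of $E(5n-2)$ and vanishes on the range of $I-E(5n+2)$. Therefore
\begin{equation}\label{sandwich}
E(5n-2)\le P'_n\le E(5n+2).
\end{equation}
Hence the projections $P'_n$ increase from $0$ to $I$ in finitely many steps. Their differences $\Pi_n=P'_{n+1}-P'_n$ form a partition of the identity satisfying (p$_1$) and (p$_3$).

For large $k$ we have $\sum_nn\Pi_n=kI-\sum_{n\le k}P'_n$. Substituting \eqref{sandwich}, we obtain
$$
\left\lfloor\tfrac15(X-2I)\right\rfloor\ \le\ \sum_nn\Pi_n\ \le\ \left\lfloor\tfrac15(X+2I)\right\rfloor ,
$$
which implies (p$_2$).

By orthogonality, for every $S\in\B(H)$ and $j\in\Z$,
\begin{equation}\label{diagonal}
\Bigl\|\sum_n\Pi_{n+j}S\,\Pi_n\Bigr\|=\max_n\|\Pi_{n+j}S\,\Pi_n\| .
\end{equation}
By \eqref{sandwich}, $\Pi_n\le E_X([5n-2,5n+7))$, and nonconsecutive intervals of this form are at distance at least $1$. So the operator $T'$ from (c$_2$) satisfies $T'=\sum_{|m-n|\le1}\Pi_mT'\Pi_n$. Now \eqref{diagonal} with $S=T-T'$ shows that the left-hand side of (p$_4$) is at most $4\|T-T'\|$.
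\end{proof}

\section{Cuts from the polar decomposition}\label{s:polar}

In this section and the next, $A=X+iY$ with self-adjoint $X,Y\in\A$.

\begin{theorem}\label{t:polar}
If $\|[X,Y]\|\le\delta$ and $\dist(A,\GL_0(\A))<\delta$, then there is a projection $Q\in\A$ such that
\begin{enumerate}
\item[\rm(q$_1$)] $Q\ph(Y)\approx0$ and $(I-Q)\ph(-Y)\approx0$;
\item[\rm(q$_2$)] $\ph(X)\,Q\,\ph(-X)\approx0$.
\end{enumerate}
\end{theorem}

We work with a truncation of $A$. Let $f(x)=\ph(x)-\ph(-x)$ and
$$
F=f(X),\qquad G=f(Y),\qquad B=F+iG .
$$
Then $\|B\|\le2$, $F_\pm=\ph(\pm X)$ and $G_\pm=\ph(\pm Y)$. By (c$_1$),
\begin{equation}\label{small}
\|[X,G]\|+\|[Y,F]\|+\|[F,G]\|\le C\delta .
\end{equation}
The following lemma shows that truncation creates no index obstruction.

\begin{lemma}\label{l:trunc}
Under the hypotheses of Theorem {\rm\ref{t:polar}}, $\dist(B,\GL_0(\A))\le C\delta^{1/2}$.
\end{lemma}

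\begin{proof}
Choose $T\in\GL_0(\A)$ with $\|T-A\|<\delta$, and write $T=V|T|$ with a unitary $V\in\A$. We have
\begin{align*}
\re(A^*B)&=XF+YG+\tfrac i2\left([X,G]-[Y,F]\right),\\
B^*B&=F^2+G^2+i[F,G].
\end{align*}
Since $xf(x)\ge f(x)^2$ and $\|B\|\le2$, these identities and \eqref{small} give $\re(T^*B)\ge B^*B-\eta^2I$ with $\eta=C\delta^{1/2}$. Using $T^*V=|T|\ge0$, we find that
\begin{align*}
\re\bigl((T+2\eta V)^*(B+2\eta V)\bigr)
&\ge B^*B+2\eta\re(V^*B)+3\eta^2I\\
&=(B+\eta V)^*(B+\eta V)+2\eta^2I\ \ge\ 2\eta^2I .
\end{align*}
The elements of $\A$ whose real parts are positive and invertible are themselves invertible. They form a convex set containing $I$, so they lie in $\GL_0(\A)$. The path $T+sV=V(|T|+sI)$, $s\ge0$, shows that $T+2\eta V\in\GL_0(\A)$. As $\GL_0(\A)$ is a group closed under taking adjoints, $B+2\eta V\in\GL_0(\A)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:polar}}
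By Lemma \ref{l:trunc}, there is $D\in\GL_0(\A)$ with $D\approx B$. Write $D=WR$, where $R=|D|$ and $W$ is unitary. Since $R\in\GL_0(\A)$, we also have $W\in\GL_0(\A)$. By \eqref{small}, $BB^*\approx B^*B$, and so
$$
(WRW^*)^2=DD^*\approx D^*D=R^2 .
$$
Taking square roots, we obtain $[W,R]\approx0$. By (r$_2$), there is a unitary $U\in\A$ with finite spectrum such that $\|U-W\|\le\delta$. Then $B\approx UR$ and $[U,R]\approx0$.

The operators $M=\re U$ and $L=\im U$ commute with each other and satisfy $[M,R]\approx0$ and $[L,R]\approx0$. By \eqref{rules}, $[M_\pm,R^{1/2}]\approx0$ and $[L_\pm,R^{1/2}]\approx0$. The real part of the relation $B\approx R^{1/2}UR^{1/2}$ reads
$$
F\approx R^{1/2}M_+R^{1/2}-R^{1/2}M_-R^{1/2}.
$$
The right-hand side is a difference of two positive operators whose product is $\approx RM_+M_-R=0$. So Lemma \ref{l:parts} applies. The imaginary part is treated in the same way, and we arrive at
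\begin{equation}\label{signs}
\ph(\pm X)\approx M_\pm R\approx RM_\pm,\qquad \ph(\pm Y)\approx L_\pm R .
\end{equation}

Let $Q=E_L((-\infty,0))$. This projection belongs to $\A$ because $L$ has finite spectrum. Since $QL_+=(I-Q)L_-=0$, the relations \eqref{signs} give (q$_1$). Since $Q$ commutes with $M$, they also give
$$
\ph(X)\,Q\,\ph(-X)\approx RM_+QM_-R=0 ,
$$
which is (q$_2$). \qed

\section{Cuts with bounded commutators}\label{s:line}

We now convert the cuts of the translates of $Y$ into a single cut of $X$.

\begin{theorem}\label{t:line}
There is a universal constant $\delta\in(0,1]$ with the following property. If $\|[X,Y]\|\le\delta$ and $d_1(A)<\delta$, then $X$ has a $\frac1{12}$-cut $P$ such that $\|[P,Y]\|\le14$.
\end{theorem}

\begin{proof}
We treat $\delta$ as a small parameter and fix it at the end. Put $p=\ph(X)$ and $q=\ph(-X)$. Theorem \ref{t:polar}, applied to $X+i(Y-5nI)$, gives an $\omega(\delta)$-cut $Q_n$ of $Y-5nI$ with $pQ_nq\approx0$ for each $n\in\Z$. For small $\delta$ we can apply Theorem \ref{t:partition} to $Y$ and these cuts. Let $\Pi_n$ be the resulting projections. By (p$_1$),
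\begin{equation}\label{orth}
p\,\Pi_nq\approx0 .
\end{equation}

Consider the positive operators $p_n=\Pi_np\Pi_n$ and $q_n=\Pi_nq\Pi_n$. By \eqref{orth}, $p_nq_n\approx0$. Using (r$_1$), choose a self-adjoint $Z_n\in\Pi_n\A\Pi_n$ with finite spectrum such that $\|Z_n-(p_n-q_n)\|\le\delta$. Lemma \ref{l:parts} gives $p_n\approx(Z_n)_+$ and $q_n\approx(Z_n)_-$. The projection $K_n=E_{Z_n}((-\infty,0))$ lies in $\A$ and satisfies $K_n\le\Pi_n$. Since $p^2\le p$,
$$
\|K_np\|^2\le\|K_npK_n\|,\qquad K_npK_n=K_np_nK_n\approx K_n(Z_n)_+K_n=0 .
$$
The same computation works for $\Pi_n-K_n$ and $q$. Thus, uniformly in $n$,
\begin{equation}\label{blocks}
K_np\approx0\quad\text{and}\quad(\Pi_n-K_n)q\approx0 .
\end{equation}

Let $P=\sum_nK_n$. This projection commutes with every $\Pi_n$, so (p$_2$) yields
$$
\|[P,Y]\|\le2\,\Bigl\|Y-\sum_n5n\,\Pi_n\Bigr\|\le14 .
$$
By (c$_1$), $\|[Y,p]\|\le C\delta$. Hence (p$_4$) and \eqref{diagonal} imply that
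$$
\|Pp\|\le\Bigl\|\sum_{|m-n|\le1}\Pi_mPp\,\Pi_n\Bigr\|+C\delta\le3\max_m\|K_mp\|+C\delta .
$$
Likewise, $\|(I-P)q\|\le3\max_m\|(\Pi_m-K_m)q\|+C\delta$. By \eqref{blocks}, both bounds are at most $\frac1{12}$ when $\delta$ is a sufficiently small universal constant.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The upper bound \eqref{upper}}
Let $\delta$ be the constant from Theorem \ref{t:line}, and assume first that $A=X+iY$ satisfies $\|[X,Y]\|\le\delta$ and $d_1(A)<\delta$. The operators $A-5nI$ satisfy the same conditions. Therefore each $X-5nI$ has a $\frac1{12}$-cut $P_n$ with $\|[P_n,Y]\|\le14$. Apply Theorem \ref{t:partition} to $X$ and these cuts, and let $\Pi_n$ be the resulting projections. By (p$_3$),
$$
\|\Pi_mY\Pi_n\|=\|\Pi_m[Y,\Pi_n]\|\le C\qquad\text{for }m\ne n .
$$
Together with (p$_4$) and \eqref{diagonal}, this gives $\|Y-\sum_n\Pi_nY\Pi_n\|\le C$.

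By (r$_1$), there are self-adjoint $Y_n\in\Pi_n\A\Pi_n$ with finite spectra such that $\|Y_n-\Pi_nY\Pi_n\|\le1$. The finite orthogonal sum
$$
N=\sum_n\left(5n\,\Pi_n+iY_n\right)
$$
belongs to $\NN_f(\A)$. In view of (p$_2$), $\|A-N\|\le C$.

Now let $A$ be arbitrary and $r>\|[A,A^*]\|^{1/2}+d_1(A)$. Since $d_1(tA)=t\,d_1(A)$ for $t>0$ and $\delta\le1$, the case just treated covers $\delta r^{-1}A$. Hence $\dist(A,\NN_f(\A))\le C\delta^{-1}r$. Taking the infimum over $r$ proves \eqref{upper}.

\subsection{The lower bound \eqref{lower}}
This part follows \cite{KS}. Let $N\in\NN_f(\A)$ and $S=A-N$. Each $N-\lambda I$ is a limit of invertible elements of $\NN_f(\A)$. These are exponentials, so they belong to $\GL_0(\A)$. Thus $d_1(A)\le\|S\|$. Expanding the identity $[A-S,A^*-S^*]=0$ and using $\|SS^*-S^*S\|\le\|S\|^2$, we also get
$$
\|[A,A^*]\|\le4\|A\|\,\|S\|+\|S\|^2 .
$$
Let $\|S\|$ tend to $\dist(A,\NN_f(\A))$. This distance is at most $\|A\|$ because $0\in\NN_f(\A)$, and \eqref{lower} follows. \qed

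\end{document}
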